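\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathbb Y}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\te}{\theta}
\newcommand{\sm}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ed}{\hfill $\blacksquare$}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\title[One three-page semigroup for all spatial graphs]
{One three-page semigroup for all spatial graphs, and non-additivity of the three-page complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57M15, 57K10, 20M05}
\keywords{Spatial graph, rigid isotopy, three-page embedding, encoding semigroup, three-page complexity, connected sum}

\begin{document}

\begin{abstract}
We construct one semigroup, with 9 generators and 44 relations, whose center is in one-to-one correspondence with the rigid isotopy classes of all non-oriented spatial graphs. There is no bound on the degrees of vertices. The generators are local pictures in the three-page book. One more relation gives the classification up to non-rigid isotopy. We also show that the three-page complexity is not additive under connected sum of knots, which disproves a conjecture of Kurlin.
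\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and previous results}
A link drawn in a book with three pages can be read along the binding as a word in a finite alphabet. Dynnikov \cite{Dy} showed that isotopy of links is then generated by finitely many relations between words. Non-oriented links thus form the center of a semigroup with 12 generators and 48 relations. His method was extended to trivalent graphs \cite{Ku1} and to singular knots \cite{KV}.

The most general result of this kind is due to Kurlin \cite{Ku2}. For each $n$ he found semigroups $RSG_n$ and $NSG_n$ whose centers classify spatial graphs with vertices of degree $\leq n$, up to rigid and non-rigid isotopy respectively. The semigroup $RSG_n$ has $3(n+2)$ generators and $3(n^2+7n-2)$ relations. A fast algorithm for producing three-page codes was given in \cite{KS}. The bound $n$ is built into the construction: every degree has its own letters, and the relations preserve the number of vertices of each degree. So the limit of the $RSG_n$ is not even finitely generated. To our knowledge, no single finitely presented semigroup of three-page codes was known for all graphs.

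We remove the bound by assembling each vertex from trivalent pieces. The difficulty is that such pieces might close up into cycles and give central elements that are not graphs. We prevent this by letting the pieces merge but never split, and by placing an edge of the graph wherever new strands are born.

Several ingredients come from earlier work. The letters that carry a strand across the binding, the commutation of pictures in different pages, and the use of ribbons go back to \cite{Dy}. The associativity of trivalent pieces is the familiar IH-move, see \cite{Is}. The induction in Section~5 follows the usual derivation of a finite presentation of Thompson's group $F$ \cite{CFP}.

Kurlin also defined the three-page complexity $tp$ and conjectured that it is additive under loop sums, which for knots are connected sums \cite[Conjecture~2]{Ku2}. The analogous statement for the arc index is Cromwell's theorem \cite{Cr}. For links, $tp+2$ is now studied as the \emph{three-page index} \cite{JLY,Yoo,Ito}. Yoo \cite{Yoo} proved that the index of the figure-eight knot $4_1$ is at most 11 and conjectured equality. We prove Yoo's conjecture and use it to disprove Kurlin's.

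\subsection{Basic definitions}
As in \cite{Ku2}, graphs are finite, non-oriented, have no vertices of degree 0 or 1, and are taken up to homeomorphism. They may be disconnected or empty and may have loops and multiple edges.
\smallskip

{\bf Definition 1} (\emph{spatial graphs, isotopies}).
A \emph{spatial graph} is a graph PL-embedded in $\R^3$ so that a neighbourhood of each vertex lies in a small flat disk. A \emph{rigid isotopy} is an ambient isotopy that carries these disks along, possibly turning them over. A \emph{non-rigid isotopy} ignores the disks.
\ed
\smallskip

{\bf Definition 2} (\emph{the alphabet $\A$, basic words}).
Put $\A=\{a,c,y,s,\bar s,t,\bar t,r,\bar r\}$, $\sm=st\bar s\bar t$ and $h=sr\bar t$. The \emph{basic words} are $\sm<h<a<c<y$, in this order. Each has a \emph{type} $i\to o$:
$$\sm:2\to2,\quad h:1\to1,\quad a:0\to2,\quad c:2\to0,\quad y:2\to1.$$
For a basic word $g$ of type $i\to o$, put $g'=\bar s^{\,i}gs^o$ and $g''=\bar t^{\,i}gt^o$. For any word $w$, put $\te(w)=sw\bar s$ and $w_k=\te^{k-1}(w)$.
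\ed
\smallskip

{\bf Definition 3} (\emph{the semigroups $RSG$ and $NSG$}).
Let $RSG$ be the semigroup with unit generated by $\A$ subject to the relations below, where $f$ and $g$ run over the basic words.
\begin{align}
&s\bar s=\bar ss=t\bar t=\bar tt=r\bar r=\bar rr=1;\\
&sg\bar s=tg\bar t,\qquad g't=tg',\qquad g''s=sg'';\\
&g''f=fg''\quad\mbox{for } g\leq f;\\
&y_2y=yy,\qquad y_2c=yc;\\
&hh_2\sm y=yh,\qquad hh_2\sm c=c;\\
&ah=a,\qquad a\sm=a;\\
&ac_2=a_2c,\qquad aac_2=a.
\end{align}
The semigroup $NSG$ is obtained by adding the relation $h=1$.
\ed
\smallskip

There are $6+15+15+8=44$ relations. Eliminating $r,\bar r$ from $NSG$ leaves 7 generators and 33 relations.
\smallskip

{\bf Definition 4} (\emph{balanced words}).
Read a word from the left with three counters $n_0,n_1,n_2$, initially zero. The letters $s,t,r$ move one unit from $n_0$ to $n_1$, from $n_0$ to $n_2$, and from $n_1$ to $n_2$, respectively. The letters $\bar s,\bar t,\bar r$ move it back. The letter $a$ adds 2 to $n_0$, the letter $c$ subtracts 2, and $y$ subtracts 2 and then adds 1. The word is \emph{balanced} if no counter is ever negative and all three end at zero.
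\ed

\subsection{Main results}
In Subsection~2.2 we associate with each word $w$ a spatial graph $G(w)$, read from a picture in the three-page book.
\smallskip

{\bf Theorem 1a.}
Every spatial graph, whatever the degrees of its vertices, is rigidly isotopic to $G(w)$ for some balanced word $w$.
\smallskip

{\bf Theorem 1b.}
For balanced words $v$ and $w$, the graphs $G(v)$ and $G(w)$ are rigidly isotopic if and only if $v=w$ in $RSG$.
\smallskip

{\bf Theorem 1c.}
An element of $RSG$ is central if and only if it is represented by a balanced word.
\smallskip

{\bf Theorem 2.}
Theorems 1a--1c hold for $NSG$ and non-rigid isotopy.
\smallskip

So the centers of $RSG$ and $NSG$ classify all spatial graphs, with the product corresponding to the split union. Whether a word is balanced is decided in linear time. This is a test on words: an unbalanced word such as $\bar ss$ can also be central, and we make no claim about recognizing such words.
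\smallskip

{\bf Theorem 3.}
We have $tp(4_1)=9$. For every non-trivial knot $K$,
$$tp(K\#4_1)\leq tp(K)+8<tp(K)+tp(4_1).$$

In particular, the sum of $k$ figure-eight knots has complexity at most $8k+1$, whereas additivity would give $9k$.

\subsection{The content of the paper}
Section~2 explains the letters and relations geometrically. Section~3 introduces tangle words and proves Theorem~1a. Theorems~1b, 1c and 2 are proved in Section~4. They rely on Lemma~2, whose proof is a computation postponed to Section~5. Section~6 proves Theorem~3 and is independent of Sections~2--5.

\section{A geometric interpretation of the semigroups $RSG$ and $NSG$}

\subsection{Geometric interpretation of the alphabet $\A$}
The \emph{book} $\Y\subset\R^3$ is the union of three half-planes $P_0,P_1,P_2$, the \emph{pages}, with a common boundary line, the \emph{axis}. In a cross-section the pages are rays at the angles $0^\circ,120^\circ,240^\circ$. The axis runs from left to right. Each page carries an infinite sequence of strands parallel to the axis, numbered $1,2,\ldots$ away from it.

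A letter is a picture over a unit segment of the axis.
\begin{itemize}
\item In $s$, the first strand of $P_0$ crosses the axis and becomes the first strand of $P_1$. In the same way $t$ \emph{moves} a strand from $P_0$ to $P_2$, and $r$ from $P_1$ to $P_2$. The letters $\bar s,\bar t,\bar r$ do the opposite.
\item In $a$ (\emph{a cup}), two strands are born at a common point of $P_0$, called a \emph{bead}, and become the first two strands of $P_0$.
\item In $c$ (\emph{a cap}), the first two strands of $P_0$ end at a common point.
\item In $y$, the first two strands of $P_0$ merge into one.
\end{itemize}
The other strands stay in their pages and are renumbered. A word $w$ thus gives a graph $\Ga(w)\subset\Y$. Each of its points on the axis uses only two pages, so $\Ga(w)$ thickens to a narrow ribbon surface $F(w)\subset\Y$. The counters of a balanced word count the strands born in it that are present in each page.

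\begin{claim}
The word $\sm$ interchanges the first two ribbons of $P_0$ by a clockwise half-turn, without twisting either. The word $h$ gives the first ribbon a clockwise half-twist.
\end{claim}
\begin{proof}
Look at the cross-sections. During $\sm$, the vector from the first strand to the second passes through the directions $0^\circ,-30^\circ,-90^\circ,-150^\circ,-180^\circ$. Each ribbon returns along the path by which it left, so it is not twisted. During $h$, a ribbon travels $P_0\to P_1\to P_2\to P_0$, and each passage turns its cross-section by $-60^\circ$.
\end{proof}

The picture of a basic word $g$ lies in a tube about the axis that contains no other strands. Such a tube can be slid along a page. Hence $g_k$ is isotopic to a copy of $g$ acting on the strands $k,k+1,\ldots$ of $P_0$, and $tg\bar t$ is isotopic to $g_2$. Likewise $g'$ and $g''$ are isotopic to copies of $g$ that lie near $P_1$ and $P_2$ respectively, away from the axis.

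\subsection{The spatial graph of a word}
Call a component of $\Ga(w)$ \emph{closed} if it meets neither end of the book. Cut the closed components at all beads. Strands never split, so from any point there is a unique way to the right, and it ends at a cap. Points near each other lead to the same cap. Therefore every piece is a tree containing exactly one cap.
\smallskip

{\bf Definition 5} (\emph{the spatial graph $G(w)$}).
Take the part of $F(w)$ around the closed components. Near each bead, replace a short piece of ribbon by its core arc. What remains of the surface is a union of disjoint disks, one for each tree. In each disk, join the ends of the arcs to an interior point by a star. The arcs and the stars form $G(w)$, with these disks as the disks of Definition~1. A star with two rays is just a part of an edge.
\ed

\subsection{Local isotopy moves}

\begin{lemma}
If $v=w$ in $RSG$, then $G(v)$ and $G(w)$ are rigidly isotopic. If $v=w$ in $NSG$, they are non-rigidly isotopic.
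\end{lemma}
\begin{proof}
We check each relation. None of them changes which components are closed.

The relations (1)--(3) are isotopies of the ribbon surface with its beads, by Subsection~2.1. Indeed, apart from (1) and $sg\bar s=tg\bar t$, they say that two pictures with disjoint supports commute. The two sides of each relation (4) thicken to isotopic planar surfaces. By Claim~1, $hh_2\sm$ turns a pair of ribbons over as a whole, so the relations (5) are isotopies too.

The two sides of each relation (6) differ only by twists of the ribbon near a bead, and that piece of ribbon is discarded in Definition~5. Both $ac_2$ and $a_2c$ are planar zigzags, isotopic to a straight ribbon with one bead. The relation $aac_2=a$ replaces two consecutive beads by one, which only removes a star with two rays.

Finally, $h=1$ does not change the isotopy class of $\Ga(w)$ with its beads. Up to non-rigid isotopy, $G(w)$ is obtained from this graph by contracting the trees, so it does not depend on the twisting of ribbons.
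\end{proof}

\subsection{Scheme for the proof of Theorem 1}
The relations (1)--(3) allow us to transfer a balanced word to the page $P_0$ and to slide its pieces past each other. We then bring it to the form $w_D$, where $D$ is a plane diagram of a graph. The relations (4)--(7) show that $w_D$ is unchanged by Reidemeister moves at vertices of any degree. To find the center, we erase the strands that pass through a word.

\section{Tangle words and diagrams of spatial graphs}

From now on, equalities of words hold in $RSG$. By (1), the words $\sm$ and $h$ are invertible and $\te$ is an automorphism.

\subsection{Tangle words}
\mbox{}\smallskip

{\bf Definition 6} (\emph{layers, tangle words}).
Let $g$ be a basic word of type $i\to o$, or one of $\sm^{-1},h^{-1}$. For $p,q\geq0$ we call $\te^p(g)$ a \emph{layer} of type $p+i+q\to p+o+q$. A \emph{tangle word} of type $n\to n'$ is a product of layers whose consecutive types match, starting with $n$ and ending with $n'$. Let $M\subset RSG$ be the submonoid generated by all layers.
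\ed
\smallskip

Put $\be_n=\sm_1\cdots\sm_n$ and $\be_n^*=\sm_1^{-1}\cdots\sm_n^{-1}$, with $\be_0=\be_0^*=1$.

\begin{lemma}
Let $x$ be a tangle word of type $n\to n'$, and let $z\in M$. Then
\begin{align}
&\te(z)=tz\bar t;\\
&x\,\te^{n'}(z)=\te^n(z)\,x;\\
&\te(x)\be_{n'}=\be_nx,\qquad \te(x)\be^*_{n'}=\be^*_nx;\\
&\be_n=st^n\bar s\bar t^{\,n},\qquad \be_n^*=ts^n\bar t\bar s^{\,n}.
\end{align}
\end{lemma}

The lemma is proved in Section~5. By (9), tangle words acting on different strands can be exchanged. By (10), a tangle word can be slid over or under a strand.

\subsection{Balanced words}

\begin{lemma}
Every balanced word is equal to a tangle word of type $0\to0$ and is central.
\end{lemma}
\begin{proof}
Substitute $r=\bar sht$ and $\bar r=\bar th^{-1}s$, and treat $h^{\pm1}$ as letters. The counters stay non-negative, and $n_0\geq1$ whenever $h^{\pm1}$ is read. For the current values of the counters put $E=t^{n_2}s^{n_1}$. Since $E=1$ at both ends, the word is the product of the factors $E\ell\tilde E^{-1}$, where $\ell$ is a letter and $E,\tilde E$ are taken just before and after it.

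For $\ell=s,\bar s$ this factor is 1. For $\ell=a,c,y,h^{\pm1}$ it is $\te^{n_1+n_2}(\ell)$ by (8). For $\ell=t$ it is $\te^{n_2}(\be^*_{n_1})^{-1}$ by (8) and (11), and for $\ell=\bar t$ it is the inverse of such a word. So each factor is a tangle word whose type is given by the values of $n_0+n_1+n_2$ before and after $\ell$.

Now let $x$ have type $0\to0$. By (10), $\te(x)=x$. Hence $x$ commutes with $s$, and with $t$ by (8). By (9) it commutes with $a,c,y,h$, and therefore with $r$.
\end{proof}

\subsection{Reidemeister moves and the proof of Theorem 1a}
Put
$$Y_m=y^{m-1}\ (m\geq1),\qquad x_m=y^{m-2}c\ (m\geq2),$$
$$\Delta_m=\sm_1(\sm_2\sm_1)\cdots(\sm_{m-1}\cdots\sm_1).$$
Here the subscripts of $Y$, $x$, $\Delta$, and of $H$ below, denote numbers of strands and not shifts.
\smallskip

{\bf Definition 7} (\emph{layered diagrams, the word $w_D$}).
A \emph{layered diagram} $D$ of type $0\to n$ is a plane diagram of a graph with $n$ free ends on the right, cut into vertical strips as follows. Each strip contains one cup, one cap, one crossing, or one vertex of degree $m\geq3$ all of whose edges come from the left. If this object occupies the positions $k,k+1,\ldots$, we denote the strip by $a_k$, $c_k$, $\sm_k^{\pm1}$ or $\te^{k-1}(x_m)$ respectively. The product of these symbols is a tangle word $w_D$.
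\ed
\smallskip

We use the Reidemeister theorem for graphs \cite{Kau,Ya} in the following layered form, cf.\ \cite[Lemma~1]{Ku2}.
\smallskip

{\bf The generalized Reidemeister theorem.}
Every spatial graph has a layered diagram of type $0\to0$. Diagrams of rigidly isotopic graphs are connected by the following moves, which may be shifted by any power of $\te$:
\begin{itemize}
\item[(M1)] the exchange (9) of two strips acting on different strands;
\item[(M2)] $\sm\sm^{-1}=\sm^{-1}\sm=1$, and the moves (10) with $x$ a cup, a cap, a crossing or a vertex;
\item[(M3)] the zigzag moves $ac_2=1=a_2c$;
\item[(M4)] the rotation of a vertex, $a\,\te(x_m)\,c=x_m$;
\item[(M5)] $a\sm=a$, and the flips $\Delta_mx_m=x_m$ for $m\geq2$.
\end{itemize}
For non-rigid isotopy one adds (M6): $\sm_jx_m=x_m$ for $1\leq j<m$.
\qed
\smallskip

In \cite{Ku2} a vertex has edges on both sides of its strip. One passes to the form above by bending the right-hand edges back with nested cups. The rotation of a crossing listed there then follows from (M1)--(M3), the rotations of a vertex from (M1), (M3), (M4), and the two-sided flip from (M1)--(M5).
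\smallskip

{\bf Proof of Theorem 1a.}
Let $D$ be a layered diagram of the given graph. The word $w_D$ is balanced. By Subsection~2.1, the closed part of $F(w_D)$ is isotopic to the thickening of $D$ parallel to $P_0$, with each vertex replaced by a planar tree. Shrink each disk of Definition~5 along its legs towards this tree, or towards its cap if it has two legs. This shows that $G(w_D)$ is rigidly isotopic to the graph of $D$.
\qed

\section{Proofs of Theorems 1b--1c and 2}

\subsection{Vertices of arbitrary degree}
Put $e=ac_2=a_2c$. We do not impose $e=1$. It will suffice that $e$ disappears on any strand that begins at a cup. Put also $H_1=h$ and $H_m=H_{m-1}h_m\sm_{m-1}\cdots\sm_1$. Deleting all the factors $h_j$ from $H_m$ leaves $\Delta_m$.

\begin{claim}
For $k,l\geq1$ and $m\geq2$ we have
\begin{align}
&Y_k\,\te(Y_l)\,y=Y_{k+l},\qquad Y_k\,\te(Y_l)\,c=x_{k+l};\\
&ae=ae_2=a,\qquad eh=e,\qquad ec=e_2c;\\
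&H_kY_k=Y_kh,\qquad H_mx_m=x_m.
\end{align}
\end{claim}
\begin{proof}
By (4), $y_2^{l-1}y=y^l$ and $y_2^{l-1}c=y^{l-1}c$. This gives (12).

The equality $ae=a$ is in (7). By (6), (9) and (10),
$$ae_2=a\sm e_2=ae\sm=a,\qquad eh=ahc_2=e,\qquad e_2c=a_2c_3c=a_2cc=ec.$$

The first equality of (14) is trivial for $k=1$. Assume it for $k=m-1$, and let $z$ be $y$ or $c$. By (12), $Y_{m-1}z=\te(Y_{m-1})z$. By (10), $\sm_{m-1}\cdots\sm_1\te(Y_{m-1})=Y_{m-1}\sm$. Hence
$$H_mY_{m-1}z=H_{m-1}h_mY_{m-1}\sm z=H_{m-1}Y_{m-1}h_2\sm z=Y_{m-1}hh_2\sm z.$$
By (5), this is $Y_mh$ for $z=y$ and $x_m$ for $z=c$.
\end{proof}

\begin{claim}
If $D$ is a layered diagram of type $0\to n$ and $j\leq n$, then $w_De_j=w_Dh_j^{\pm1}=w_D$.
\end{claim}
\begin{proof}
Every strand of $D$ begins at a cup. Slide $e_j$ to the left along its strand by (9) and (10). At the cup it is absorbed by (13). Then $w_Dh_j=w_De_jh_j=w_De_j=w_D$, and the case of $h_j^{-1}$ follows.
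\end{proof}

\begin{proposition}
If $D$ and $D'$ are layered diagrams of rigidly isotopic graphs, then $w_D=w_{D'}$. For non-rigidly isotopic graphs, the equality holds in $NSG$.
\end{proposition}
\begin{proof}
The moves (M1) and (M2) hold by Lemma~2. For the others, note that the part of the diagram to the left of the move is itself a layered diagram. So Claim~3 lets us insert or delete $e_j$ and $h_j^{\pm1}$ on any strand. This gives (M3) at once, and it gives (M5) by (6) and (14). For (M4), write $x_m=\te(Y_{m-1})c$ by (12). By (9) and (13),
$$a\,\te(x_m)\,c=a\,\te^2(Y_{m-1})\,c_2c=Y_{m-1}ec=Y_{m-1}e_2c=e_mx_m,$$
and $e_m$ may be deleted.

In $NSG$ the relations (5) become $\sm y=y$ and $\sm c=c$. By (9) and (12), $x_m=y_jx_{m-1}$ for $m\geq3$ and $j<m$. This gives (M6).
\end{proof}

\subsection{Proof of Theorem 1b}

\begin{proposition}
Every tangle word of type $0\to n$ is equal to
$$w_D\;Y_{k_1}\,\te(Y_{k_2})\cdots\te^{n-1}(Y_{k_n})$$
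for some $k_1,\ldots,k_n\geq1$ and some layered diagram $D$ of type $0\to k_1+\cdots+k_n$.
\end{proposition}
\begin{proof}
We use induction on the number of layers. Append a layer to a word of this form. By (9), we need only consider the factors $Y$ on whose strands it acts.

A cup moves left to become a strip of $D$ and adds two factors $Y_1=1$. A layer $y_j$ unites two factors into one, by (12). A cap turns two factors $Y_k,Y_l$ into $x_{k+l}$, by (12). This moves left and becomes a vertex or a cap of $D$.

For a crossing, repeated use of (10) gives $Y_k\te(Y_l)\sm^{\pm1}=B\,Y_l\te(Y_k)$, where $B$ is a product of crossings. We add $B$ to $D$. For a half-twist, (14) gives $Y_kh^{\pm1}=H_k^{\pm1}Y_k$. We add the crossings of $H_k^{\pm1}$ to $D$ and delete its half-twists by Claim~3.
\end{proof}

Let $v,w$ be balanced. If $v=w$, then $G(v)$ and $G(w)$ are rigidly isotopic by Lemma~1. Conversely, suppose that they are rigidly isotopic. By Lemma~3 and Proposition~2 with $n=0$, we have $v=w_D$ and $w=w_{D'}$ for some layered diagrams $D,D'$. By Lemma~1 and the proof of Theorem~1a, these are diagrams of $G(v)$ and $G(w)$. Proposition~1 gives $v=w$.
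\qed

\subsection{Proof of Theorem 1c}
Balanced words are central by Lemma~3. For the converse, let $X=\{0,1,2\}\times\{1,2,\ldots\}$ be the set of positions of strands at either end of the book.
\smallskip

{\bf Definition 8} (\emph{free strands, erasing}).
A strand starting at the left end of $\Ga(w)$ is \emph{free} if it reaches the right end without being capped or merged. Following the free strands gives an injection $\pi_w$ from a cofinite subset of $X$ to $X$. To \emph{erase} a free strand is to delete from $w$ all the letters that move it.
\ed
\smallskip

The picture of the erased word is the old picture without that strand.

\begin{lemma}
If $v=w$ in $RSG$ or in $NSG$, then $\pi_v=\pi_w$. Erasing the same finite set of free strands from $v$ and $w$ gives equal words in that semigroup.
\end{lemma}
\begin{proof}
The two sides of each relation have the same map $\pi$, by inspection. It remains to erase one free strand from one relation. If neither side moves the strand, the relation is unchanged. This is always the case in (4)--(7), where every strand that is moved is born, capped or merged within the relation.

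In (1) and in $h=1$, both sides become empty. Erasing a strand moved by $\sm$ or $h$ turns that word into $s\bar s$, $t\bar t$ or the empty word, each equal to 1. So $sg\bar s=tg\bar t$ becomes either $g=g$ or a consequence of (1).

The remaining relations have the form $UV=VU$, where $U$ and $V$ move disjoint sets of strands and each of them is one of $s,t,g,g',g''$. Erasing a free strand moved by one factor makes that factor equal to 1 by (1) and leaves the other unchanged.
\end{proof}

Let $w$ be central, and let $\mathcal U$ be the group generated by $s$ and $t$. The permutation $\pi_\sm$ is a transposition. Its conjugates by powers of $\pi_s$ and $\pi_t$ are all the transpositions of neighbouring positions along $P_0\cup P_1$ and along $P_0\cup P_2$. So every finitary permutation of $X$ is $\pi_u$ for some $u\in\mathcal U$. The map $\pi_w$ commutes with all of them. Hence its non-empty domain is the whole of $X$, and $\pi_w$ is the identity.

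Thus all initial strands are free, and no strand born in $w$ reaches the right end. Choose a finite set $S\subset X$ containing all the initial strands moved by $w$. Erasing $S$ from $w$ gives a balanced word $w^0$.

Choose $u\in\mathcal U$ with $\pi_u(S)\cap S=\emptyset$, and erase $S$ from both sides of the equality $w=uwu^{-1}$. On the right, the middle factor is unchanged, because it does not move the strands of $\pi_u(S)$. The outer factors become mutually inverse words $\hat u$ and $\hat u^{-1}$. By Lemma~4 and centrality,
$$w^0=\hat uw\hat u^{-1}=w.\eqno{\qed}$$

\subsection{Non-rigid spatial graphs}
{\bf Proof of Theorem 2.}
All equalities in $RSG$ hold in its quotient $NSG$. Lemma~1, Proposition~1 and Lemma~4 were proved for both semigroups. So the proofs of Theorems~1a--1c apply unchanged.
\qed

\section{Proof of Lemma 2}

We use only the relations (1)--(3). An element that commutes with $s$ and with all basic words commutes with $M$.
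\smallskip

\emph{Proof of} (8).
By (2) and (3), $\sm''$ commutes with $M$, since $\sm$ is the least basic word. Hence $\sm$ commutes with $t^2z\bar t^{\,2}$ for every $z\in M$. It suffices to show that $g_{k+1}=tg_k\bar t$ for each basic word $g$. For $k=1$ this is in (2). Suppose that $g_k=tg_{k-1}\bar t$. As $st=\sm ts$,
$$g_{k+1}=st\,g_{k-1}\,\bar t\bar s=\sm\,ts\,g_{k-1}\,\bar s\bar t\,\sm^{-1}=\sm\,(tg_k\bar t)\,\sm^{-1}.$$
The element $tg_k\bar t=t^2g_{k-1}\bar t^{\,2}$ commutes with $\sm$, which completes the induction.
\smallskip

\emph{Proof of} (9).
Let $g$ be a basic word of type $i\to o$. By (8), for $z\in M$ the three equalities
$$g'z=zg',\qquad g\,\te^o(z)=\te^i(z)\,g,\qquad g''z=zg''$$
are equivalent. We first show that $g''$ commutes with every basic word $f$. For $g\leq f$ this is (3). Let $f<g$. Then $f''$ commutes with $s$ and $g$, hence with $g'$. Since $g'$ also commutes with $t$, it commutes with $f$, which is a product of $f''$ and powers of $t$. By the equivalence above, $g''f=fg''$.

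So $g''$ commutes with $M$, and $g\,\te^o(z)=\te^i(z)\,g$ for all $z\in M$. Replacing $z$ by $\te^q(z)$ and applying $\te^p$ gives (9) for the layer $\te^p(g)$. The equality passes to inverses and to products.
\smallskip

\emph{Proof of} (11).
By (8), $\sm_k=t^{k-1}st\bar s\bar t^{\,k}$. By definition, $\sm_k^{-1}=s^{k-1}ts\bar t\bar s^{\,k}$. Both products telescope.
\smallskip

\emph{Proof of} (10).
For a basic word $g$, the relations (2) and (11) give
$$\te(g)\be_o=sgt^o\bar s\bar t^{\,o}=st^ig''\bar s\bar t^{\,o}=st^i\bar sg''\bar t^{\,o}=\be_ig.$$
For a layer $x=\te^p(g)$ write $\be_{p+o+q}=\be_p\,\te^p(\be_o)\,\te^{p+o}(\be_q)$. Move $\te(x)$ past the first and third factors by (9), and past the second by the last formula. The result is $\be_{p+i+q}\,x$. Again the equality passes to inverses and products. For $\be^*$, interchange $s$ with $t$ and use $g'$ in place of $g''$.
\qed

\section{The three-page complexity is not additive}

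\subsection{Three-page embeddings of knots}
\mbox{}\smallskip

{\bf Definition 9} (\emph{arches, the three-page complexity} \cite{Ku2}).
A \emph{three-page embedding} of a knot $K$ is a representative in $\Y$ that meets the axis in a finite non-empty set. These points cut it into \emph{arches}. The \emph{complexity} $tp(K)$ is the least possible number of arches minus 2.
\ed
\smallskip

After adding a point at infinity, the axis is a circle, the pages are disks, and the arches are chords. Two chords are \emph{interlaced} if their four endpoints are distinct and alternate on the circle. Let $c_{ij}$ be the number of interlaced pairs formed by a chord of $P_i$ and a chord of $P_j$. Folding $P_i$ onto $P_j$ gives a diagram with $c_{ij}$ crossings, in which the chords of $P_i$ pass over those of $P_j$.

We use two standard facts, see \cite{Li}. First, $4_1$ and $5_1$ are the only knots with at most five crossings that have a non-constant Fox colouring modulo 5. Second, all their minimal diagrams are alternating.

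\subsection{Upper bound for a connected sum}
Consider the following chords on the points $1,\ldots,11$:
\begin{align*}
P_0:&\quad \{2,11\},\ \{3,5\},\ \{6,10\},\ \{7,9\};\\
P_1:&\quad \{1,9\},\ \{3,8\},\ \{4,6\};\\
P_2:&\quad \{1,5\},\ \{2,4\},\ \{7,11\},\ \{8,10\}.
\end{align*}

\begin{lemma}
These chords form a three-page embedding of $4_1$.
\end{lemma}
\begin{proof}
No two chords of one page are interlaced, and the chords form the single cycle $11,2,4,6,10,8,3,5,1,9,7$. Fold $P_0$ onto $P_1$. There are five crossings. The arch from 4 to 6 passes under $\{3,5\}$. The arch from 8 to 3 passes under $\{7,9\}$ and then $\{6,10\}$. The arch from 1 to 9 passes under $\{2,11\}$ and then $\{6,10\}$.

Colour $\{2,11\}$ and $\{7,9\}$ by 0, $\{3,5\}$ by 1, and $\{6,10\}$ by 2. Along the three arches of $P_1$ the colours are $(0,2)$, $(2,-2,6)$ and $(1,-1,5)$, which is a Fox colouring modulo 5. The diagram is not alternating, so the knot is $4_1$.
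\end{proof}

\begin{proposition}
For every non-trivial knot $K$ we have $tp(K\#4_1)\leq tp(K)+8$.
\end{proposition}
\begin{proof}
Take a minimal embedding of $K$. Consecutive arches lie in different pages. The knot does not lie in two pages, since it is non-trivial. So some three consecutive arches lie in three different pages. Let the middle one join the points $U<V$. Permuting the pages at worst replaces $K$ by its mirror image. This is harmless, because $tp$ is mirror invariant and $4_1$ is amphichiral and invertible. We may thus assume that $UV$ lies in $P_1$, the other arch at $U$ lies in $P_0$, and the other arch at $V$ lies in $P_2$.

Replace $U$ by five close points $1,\ldots,5$, and $V$ by five close points $6,\ldots,10$. Delete $UV$ and draw the nine chords of Lemma~5 that do not end at 11. Only the three chords in $P_1$ join the two groups of points, and they can run parallel to $UV$. No new chord of $P_0$ passes over the point 2, and no new chord of $P_2$ passes over the point 7. So the old arches at $U$ and $V$ can be attached at 2 and 7. This gives an embedding with eight more arches.

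The change takes place in a ball neighbourhood of $UV$, so it adds a connected summand that does not depend on $K$. Applied to the unknot with three arches on the points $U,V,11$, it produces the embedding of Lemma~5. Hence the summand is $4_1$.
\end{proof}

\subsection{Lower bound for the figure-eight knot}

\begin{proposition}
Every three-page embedding of $4_1$ has at least 11 arches.
\end{proposition}
\begin{proof}
Suppose that a minimal embedding has $n\leq10$ chords, $k_i$ of them in $P_i$. By minimality, the two chords at each point lie in different pages. Also no chord joins neighbouring points, since it could be shrunk to a point of the axis. There are $n$ points, and $n-2k_i$ of them miss $P_i$.

Call a chord a \emph{leaf} if it cuts off an interval containing no other endpoints of chords of its page. A page with at least two chords has at least two leaves, with disjoint intervals. If it has exactly two, its chords are parallel. The interval of a leaf contains $l\geq1$ points, all missing that page. The leaf is interlaced with at most $l$ chords of any other page.
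\smallskip

\emph{Step 1: every $k_i$ is at least 3.}
If $k_i\leq1$, the knot is trivial. If $k_i=2$, folding $P_i$ onto another page gives a diagram with two overpasses and at most $n-4\leq6$ crossings. One of the two arcs joining the overpasses has at most three crossings. A non-constant colouring modulo 5 is determined by the colours of the overpasses, which we may normalize to 0 and 1. Walk along that arc from the colour 0. Each crossing replaces a colour $x$ by $-x$ or $2-x$, so we end with one of $-2,0,2,4$. None of these is 1 modulo 5, a contradiction.
\smallskip

\emph{Step 2: all $c_{ij}\geq5$, and a page with three chords has parallel chords.}
By Step~1, the numbers $k_i$ are $3,3,3$ or $3,3,4$. Of any two pages, one has only three chords. If $c_{ij}=4$, one of these chords carries two crossings, and the diagram is not alternating. Hence $c_{ij}\geq5$. If a page $P_i$ with three chords had three leaves, we would have $c_{ij}\leq n-6\leq4$.
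\smallskip

\emph{Step 3: the case $3,3,3$.}
Fix a page, and let its leaves enclose $l$ and $l'$ points, so that $l+l'\leq3$. Its middle chord shares an endpoint with two of the six chords in the other pages, so it is interlaced with at most four of them. Step~2 gives $10\leq2(l+l')+4$, whence $\{l,l'\}=\{1,2\}$.

Number the points cyclically by $\Z_9$. Then for each $i$ there is a point $z_i$ such that the chords of $P_i$ are $\{z_i\pm1\}$, $\{z_i\pm2\}$, $\{z_i\pm3\}$, and the points missing $P_i$ are $z_i$ and $z_i\pm4$. These three triples are disjoint, so $z_i-z_j\in\{\pm2,\pm3\}$ for $i\ne j$. This forces the $z_i$ to be equally spaced. The three chords $\{z_i\pm3\}$ then form a closed curve, which is impossible in a knot with nine arches.
\smallskip

\emph{Step 4: the case $3,3,4$.}
Let $k_2=4$. Only two points miss $P_2$, so $P_2$ has exactly two leaves, each enclosing one point. Number the points by $\Z_{10}$ so that the chords of $P_2$ are $\{1,9\},\{2,8\},\{3,7\},\{4,6\}$. The points 0 and 5 lie on both $P_0$ and $P_1$. Of the others, four lie on $P_0$ (\emph{A-points}) and four on $P_1$ (\emph{B-points}).

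The six points of $P_0$ cut the circle into six gaps. The leaves of $P_0$ cut off two opposite gaps, and each of these contains a B-point. The same holds with the two pages interchanged. Using the symmetry $j\mapsto-j$, assume that at least two of $1,2,3,4$ are A-points. We show that each case is impossible, mostly by finding a closed curve with fewer than ten arches.

(a) All four are A-points. Then all the B-points lie in one gap, a contradiction.

(b) Three are A-points. The only B-point $b$ among $1,\ldots,4$ lies in the $b$-th gap counted from 0. The first and fourth gaps are opposite and cannot both contain a B-point, so $b$ is 2 or 3. Likewise, the only A-point $p$ among $6,\ldots,9$ is 7 or 8. Using the symmetry $j\mapsto5-j$, assume that $b=2$. Then the chords of $P_0$ are $\{1,3\},\{0,4\},\{5,p\}$, and $\{p-1,p+1\}$ is a leaf of $P_1$. For $p=7$ the chords of $P_1$ are $\{6,8\},\{5,9\},\{0,2\}$, giving the closed curve $0,4,6,8,2$. For $p=8$ they are $\{7,9\},\{0,6\},\{2,5\}$, giving the closed curve $0,4,6$.

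(c) Two are A-points. Write the A-points as $A_1<A_2<5<A_3<A_4$. Then $P_0$ has one of three forms:
\begin{itemize}
\item[(I)] $\{0,A_1\},\{A_2,A_4\},\{5,A_3\}$, in which case 1 and 6 are B-points;
\item[(II)] $\{A_1,A_2\},\{0,5\},\{A_3,A_4\}$;
\item[(III)] $\{A_2,5\},\{A_1,A_3\},\{A_4,0\}$, in which case 4 and 9 are B-points.
\end{itemize}
The same list holds for $P_1$, with A and B interchanged. The two pages cannot both have the form (I), nor both the form (III), since no point is both an A-point and a B-point. They cannot both contain $\{0,5\}$ either.

If the forms are (I) and (III), the middle chords are $\{4,9\}$ and $\{1,6\}$. With $P_2$ they give the closed curve $1,6,4,9$. Otherwise we may assume that $P_0$ has the form (II) and $P_1$ does not. Then $\{0,5\}$ is interlaced with just one chord of $P_1$, and each leaf of $P_0$ encloses at most two points. Since $c_{01}\geq5$, the leaves are $\{1,4\}$ and $\{6,9\}$. With $P_2$ they give the closed curve $1,4,6,9$.
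\end{proof}

{\bf Proof of Theorem 3.}
Lemma~5 and Proposition~4 give $tp(4_1)=11-2=9$. The inequality is Proposition~3.
\qed

\subsection{Open problems}
Equality of central elements of $NSG$ is decidable, by Theorem~2 and the recognition algorithm for spatial graphs of \cite{FMQS}. We have not classified the non-central elements of $RSG$ or $NSG$.
\smallskip

{\bf Problem 1.} Is the full word problem solvable in $RSG$ and $NSG$?
\smallskip

{\bf Problem 2.} Is $tp(K)+tp(K')-tp(K\#K')$ bounded when $K$ and $K'$ are prime knots?

\end{document}
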